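\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Ki}{K_{\infty}}
\newcommand{\tK}{\widetilde{K}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}
\begin{center}
{\Large Short Proofs of the Theorems on Coinvariants and Cyclicity\\
of Unramified Iwasawa Modules}
\footnote[0]{2020 \textit{Mathematics Subject Classification}. 11R23.}
\end{center}
\begin{center}
Claude\\
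Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $p$ be an odd prime and $K$ a CM-field.
Miura, Murakami, Okano and Otsuki proved two main results on unramified Iwasawa modules of multiple $\Zp$-extensions of $K$: a formula for the order of a Galois coinvariant, and a criterion for cyclicity when $K$ is imaginary quadratic and $p$ is non-split.
We give short proofs of both.
The first follows from the multiplicativity of characteristic power series, and the second from Nakayama's lemma and one determinant.
Several of the original hypotheses turn out to be unnecessary.
\end{abstract}

\section{Introduction}
\subsection{Coinvariants of unramified Iwasawa modules}

Let $p$ be an odd prime.
For an algebraic extension $F$ of $\Q$, let $L_F$ be its maximal unramified abelian pro-$p$ extension, and put $X_F:=\Gal(L_F/F)$.
Let $K$ be a number field, $\Ki$ its cyclotomic $\Zp$-extension, and $\tK$ the compositum of all its $\Zp$-extensions.
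Greenberg \cite{Gr1} showed that $X_{\tK}$ is finitely generated and torsion over $\Zp[[\Gal(\tK/K)]]$.
It is expected to be pseudo-null, so one looks for invariants finer than its characteristic ideal.

Miura, Murakami, Okano and Otsuki \cite{MMOO} determined two such invariants in terms of $X_{\Ki}$.
In the \textit{split case} they computed the order of a Galois coinvariant.
In the \textit{non-split case} they decided, under certain assumptions, when $X_{\tK}$ is cyclic.
Their sequel \cite{MMOO2} applies the latter result to numerical examples.
The related question of when $X_{\tK}$ vanishes is treated by Okano \cite{Ok} and Mizusawa--Okano \cite{MO}.

We reprove all the main theorems of \cite{MMOO}, namely Theorems 1.1, 1.4, 1.5 and 5.12 of the arXiv version.
As in that paper, we begin by realizing a coinvariant module as a submodule $Y$ of $X=X_{\Ki}$, or of a $\chi$-part of it.
This idea is due to Ozaki \cite{Oz}.
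The simplifications come after this step.

In the split case (\S\ref{s2}, \S\ref{s3}), the proof in \cite{MMOO} compares $Y/SY$ with the auxiliary module $X/(X[S]+SX)$, in the notation below.
This takes three preparatory results on kernels and images, and a torsion-freeness statement quoted from work of Kurihara.
We use the characteristic power series of $Y$ itself, and none of these is needed.
In the non-split case (\S\ref{s4}, \S\ref{s5}), the proof in \cite{MMOO} constructs special generators of $X$ and then decides, in five propositions, whether certain equations in power series are solvable.
We observe that if $Y$ is cyclic, then a generator is known in advance.
It remains only to compute the index of the submodule that this element generates.

\subsection{Notation}\label{notation}

From now on $K$ is a CM-field, abelian of degree prime to $p$ over a totally real field $k$, and $K^+$ is its maximal real subfield.
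Put $\Delta:=\Gal(K/k)$ and $\Gamma:=\Gal(\Ki/K)$, so that $\Gal(\Ki/k)=\Delta\times\Gamma$.
A topological generator $1+S$ of $\Gamma$ gives $\Zp[[\Gamma]]=\Zp[[S]]$.
For a character $\chi\colon\Delta\to\overline{\Q}_p^\times$, put $\cO_\chi:=\Zp[\chi(\Delta)]$ and $M^\chi:=M\otimes_{\Zp[\Delta]}\cO_\chi$.
Since $p\nmid\#\Delta$, this functor is exact and $M^\chi$ is a direct summand of $M$.
We write $M^\pm$ for the eigenspaces of complex conjugation, $M_G$ for $G$-coinvariants, and $M[a]$, $M/a$ for the kernel and cokernel of $a$ on $M$.

We use Iwasawa's theorem that the finitely generated torsion $\Zp[[S]]$-module $X_{\Ki}^-$ has no non-zero finite submodule \cite[Proposition 13.28]{Wa}.
If $K$ is imaginary quadratic, then $X_{\Ki}=X_{\Ki}^-$, and its $\mu$-invariant vanishes \cite{FW}.
Hence it is $\Zp$-free of finite rank $\lambda$.
In this case $f(S)$ denotes the characteristic polynomial of $S$ on $X_{\Ki}$, and $\Zp[[\Gal(\tK/K)]]=\Zp[[S,T]]$, where $1+T$ generates $\Gal(\tK/\Ki)$.

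\subsection{Main theorems in the split case}

Let $\tK'$ be the largest multiple $\Zp$-extension of $K$ that contains $\Ki$ and is unramified over it.
Thus $H':=\Gal(\tK'/\Ki)$ is $X_{\Ki}/S$ modulo torsion.
For an odd character $\chi$, let $\tK_\chi\subset\tK'$ be the field whose Galois group over $\Ki$ is the quotient $H'^\chi$.
Let $f_\chi\in\cO_\chi[[S]]$ be a characteristic power series of $X_{\Ki}^\chi$, and $f_\chi^*$ its lowest non-zero coefficient.

\begin{thm}\label{thmA}
Let $\chi$ be an odd character of $\Delta$ such that $\chi(\mathfrak p)=1$ for exactly one prime $\mathfrak p\mid p$ of $k$.
Then
$$
\#\bigl((X_{\tK_\chi})_{\Gal(\tK_\chi/K)}\bigr)^\chi=\#\,\cO_\chi/f_\chi^*.
$$
If Leopoldt's conjecture holds for $K^+$ and $p$, then restriction induces an isomorphism
$$
\bigl((X_{\tK'})_{\Gal(\tK'/\Ki)}\bigr)^\chi\simeq\bigl((X_{\tK_\chi})_{\Gal(\tK_\chi/\Ki)}\bigr)^\chi .
$$
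\end{thm}

\begin{rem}
This is \cite[Theorem 1.1]{MMOO} without the assumption $\mu_p\not\subset K$.
Like the original proof, ours uses the classical facts that $H'^\chi\simeq\cO_\chi$ and that $f_\chi$ has a simple zero at $S=0$.
They are quoted in \cite{MMOO}; for completeness we prove them in \S\ref{zero}.
\end{rem}

\begin{cor}\label{corA}
If $k=\Q$ and $p$ splits completely in $K$, then
$\#\bigl((X_{\tK})_{\Gal(\tK/K)}\bigr)^\chi=\#\,\cO_\chi/f_\chi^*$ for every odd $\chi$.
\end{cor}

The next result is proved in \cite[Theorem 1.4]{MMOO} when $L_K\subset\tK$ or $f$ is square-free.

\begin{thm}\label{thmB}
Let $K$ be imaginary quadratic with $(p)=\mathfrak P\overline{\mathfrak P}$ split, and let $\fX$ be the Galois group over $\tK$ of its maximal abelian pro-$p$ extension unramified outside $\mathfrak P$.
Then $\fX$ is $\Zp[[T]]$-free of rank $\lambda-1$.
If $A$ is the matrix of $S$ in a basis, then $P(S,T):=\det(S\cdot I_{\lambda-1}-A)$ generates the characteristic ideal of $\fX$ over $\Zp[[S,T]]$, and
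$$
P(S,0)=f(S)/S,\qquad \#(X_{\tK})_{\Gal(\tK/K)}=\#\,\Zp/P(0,0).
$$
\end{thm}

\subsection{Main theorems in the non-split case}\label{nonsplit}

Let $K$ be an imaginary quadratic field in which $p$ is inert or ramified.
We identify the $p$-class group $A_K$ with $\Gal(L_K/K)$ and put
$$
B_K:=\Gal(L_K/L_K\cap\tK),\qquad p^{n_1}:=[A_K:B_K],\qquad p^{n_2}:=\#B_K .
$$
Let $d:=\dim_{\Fp}X_{\tK}/(p,S,T)$ be the minimal number of generators of $X_{\tK}$ over $\Zp[[S,T]]$.

\begin{thm}[{\cite[Theorem 1.5]{MMOO}}]\label{thmC}
{\rm (i)} If $L_K\cap\tK=K$, then $d=\dim_{\Fp}A_K/p$.

{\rm (ii)} Suppose that $L_K\cap\tK\ne K$ and that $A_K$ is cyclic.
Then $d=1$ if $\lambda=1$ or $L_K\subset\tK$, and $d=2$ otherwise.
\end{thm}

\begin{thm}\label{thmD}
Suppose that $A_K$ is not cyclic. Then $B_K\not\subset pA_K$.
Let $x\in X_{\Ki}$ lift any element of $B_K\setminus pA_K$.
Then $X_{\tK}$ is cyclic over $\Zp[[S,T]]$ if and only if
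$$
\det(x,Sx,\dots,S^{\lambda-1}x)\in p^{n_1}\Zp^\times,
$$
the determinant being taken in any $\Zp$-basis of $X_{\Ki}$.
\end{thm}

The criterion \cite[Theorem 5.12]{MMOO} is a list of four conditions.
It assumes that $\lambda=2$, that $f$ has distinct roots, and that $A_K/B_K$ is a direct summand of $A_K$.
Theorem \ref{thmD} needs none of these assumptions, and we deduce the list from it in \S\ref{s5} (Theorem \ref{thmE}).
For $\lambda=2$ our determinant appears, up to a unit, as a matrix entry of $S$ in \cite[\S4]{MMOO2}, where it is used to check the conditions of the list.

\section{Proof of Theorem \ref{thmA}}\label{s2}
\subsection{Preliminaries}

The first lemma is standard.

\begin{lem}\label{index}
Let $M$ be a finitely generated torsion $\cO_\chi[[S]]$-module with no non-zero finite submodule.
If its characteristic power series $g$ satisfies $g(0)\neq0$, then $\#M/S=\#\,\cO_\chi/g(0)$.
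\end{lem}

\begin{proof}
By the structure theorem, $M$ has finite index in a module $E=\bigoplus_j\cO_\chi[[S]]/(g_j)$ with $\prod_jg_j=g$.
As $S$ is injective on $E$, we have $[SE:SM]=[E:M]$.
Hence $[M:SM]=[E:SE]=\#\,\cO_\chi/g(0)$.
\end{proof}

The second lemma, with its parity argument, comes from \cite[\S2.2]{MMOO} and extends \cite[Lemma 1]{Oz}.

\begin{lem}\label{descent}
Let $F$ be $\tK_\chi$ or $\tK'$, and put $H:=\Gal(F/\Ki)$.
If $H^+=0$, then restriction maps $((X_F)_H)^\chi$ isomorphically onto the kernel of $X_{\Ki}^\chi\to H'^\chi$.
\end{lem}

\begin{proof}
Put $G:=\Gal(L_F/\Ki)$.
Since $L_F$ is unramified over $\Ki$ and contains $L_{\Ki}$, we have $G^{\rm ab}=X_{\Ki}$.
The group $G/[G,X_F]$ is a central extension of the abelian group $H$ by $(X_F)_H$.
Its commutator pairing therefore gives an exact sequence of $\Delta\times\Gamma$-modules
\begin{equation}\label{four}
\textstyle\bigwedge^2_{\Zp}H\to(X_F)_H\to X_{\Ki}\to H\to0 .
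\end{equation}
Complex conjugation acts on the first term by $(-1)^2=1$, so the $\chi$-part of that term vanishes.
Finally $H^\chi=H'^\chi$ for both choices of $F$.
\end{proof}

\subsection{The order of the coinvariant}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $Y:=((X_{\tK_\chi})_{\Gal(\tK_\chi/\Ki)})^\chi$. The order to be computed is $\#Y/S$.
The group $\Gal(\tK_\chi/\Ki)=H'^\chi\simeq\cO_\chi$ has trivial plus part and is killed by $S$.
So Lemma \ref{descent} gives an exact sequence
$$
0\to Y\to X_{\Ki}^\chi\to\cO_\chi[[S]]/(S)\to0 .
$$
Hence $Y$ has no non-zero finite submodule, and its characteristic power series is $f_\chi/S$.
Since the zero of $f_\chi$ at $S=0$ is simple, this series has constant term $f_\chi^*\ne0$.
Lemma \ref{index} gives $\#Y/S=\#\,\cO_\chi/f_\chi^*$.

The torsion-free group $\Gal(\tK'/K)^+\simeq H'^+\oplus\Zp$ is the Galois group of a multiple $\Zp$-extension of $K^+$.
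Thus Leopoldt's conjecture implies $H'^+=0$.
Lemma \ref{descent} then identifies both modules in the second assertion with the same submodule of $X_{\Ki}^\chi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
An inertia group above $p$ in $\Gal(\tK/K)$ is a quotient of $1+p\Zp$ with infinite image in $\Gamma$, so it injects into $\Gamma$.
Hence $\tK=\tK'$.
Leopoldt's conjecture holds for the abelian field $K^+$ \cite{Br}, so we may take $\Gamma$-coinvariants in the isomorphism of Theorem \ref{thmA}.
\end{proof}

\subsection{The order of vanishing}\label{zero}

Here are the two classical facts used above.
The argument is not new; it goes back to Greenberg \cite{Gr2}, Gross \cite[Proposition 2.13]{Gro} and Federer--Gross \cite{FG}.
It rests on Brumer's theorem \cite{Br}: $p$-adic logarithms of algebraic numbers that are linearly independent over $\Q$ are linearly independent over $\overline{\Q}\subset\overline{\Q}_p$.
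We normalize $\log_pp=0$.

\begin{prop}
For $\chi$ as in Theorem \ref{thmA}, we have $H'^\chi\simeq\cO_\chi$ and $\ord_{S=0}f_\chi=1$.
\end{prop}

\begin{proof}
Let $U:=\cO_K[1/p]^\times\otimes\Qp$, and let $W:=\bigoplus_{v\mid p}\Qp v$, where $v$ runs over primes of $K$.
With $N_v:=N_{K_v/\Qp}$, define $\Delta$-homomorphisms $o,\ell\colon U\to W$ by
$$
o(u):=\sum_v\ord_p(N_vu)\,v,\qquad \ell(u):=\sum_v\log_p(N_vu)\,v .
$$
By hypothesis $W^\chi$ has dimension one over $\Qp(\chi)$.
Since $\chi$ is odd, the unit theorem and the finiteness of the class number show that $o^\chi$ is bijective.

We claim that $\ell^\chi$ is also bijective.
Fix $v\mid\mathfrak p$ and a generator $\varpi$ of a positive power of $v$.
For $\sigma\in\Delta$ put $b_\sigma:=N_v(\sigma(\varpi/\overline{\varpi}))$, and let $V\subset\Qp^\times$ be the group they generate.
Each $b_\sigma$ is a product of conjugates of $\varpi/\overline{\varpi}$, so it is algebraic and all its complex absolute values are $1$.
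Hence $V$ meets $\ker\log_p=p^{\Z}\mu_{p-1}$ only in roots of unity, and by Brumer's theorem $\log_p$ is injective on $V\otimes\overline{\Q}$.
The element $\sum_\sigma b_\sigma\otimes\chi(\sigma)^{-1}$ is non-zero, since $\ord_p$ sends it to $2[K_v:k_{\mathfrak p}]\ord_p(N_v\varpi)$.
So $\sum_\sigma\chi(\sigma)^{-1}\log_pb_\sigma\ne0$, which proves the claim.

Let $L'$ be the maximal abelian extension of $K$ in $L_{\Ki}$, so that $\Gal(L'/\Ki)=X_{\Ki}/S$.
It is the largest abelian pro-$p$ extension of $K$ whose inertia groups inject into $\Gamma$.
For $v\mid p$ the reciprocity map $K_v^\times\to\Gamma\simeq\Zp$ is a non-zero multiple of $\log_pN_v$.
Class field theory therefore gives
$$
\Gal(L'/K)\otimes_{\Zp}\Qp\simeq(W\oplus W)/(o,\ell)(U),
$$
and the decomposition groups above $p$ in $\Gal(L'/\Ki)$ span the image of $W\oplus0$.
Put $X:=X_{\Ki}^\chi$.
Let $D\subset X$ be the $\chi$-part of the module generated by the Frobenius elements of the primes of $\Ki$ above $p$.
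As $\Gamma^\chi=0$, we find that $(X/S)\otimes\Qp$ has dimension $2-1=1$, whence $H'^\chi\simeq\cO_\chi$.
We also find that
$$
\bigl(X/(SX+D)\bigr)\otimes\Qp\simeq\Coker\ell^\chi=0 .
$$
Localizing at the prime ideal $(S)$, we get $X_{(S)}=D_{(S)}$ by Nakayama's lemma.
There are finitely many primes above $p$ in $\Ki$, so $D$ is killed by some $(1+S)^{p^n}-1$.
In the localization this element is $S$ times a unit.
Hence $X_{(S)}=(X/S)\otimes\Qp$ has length one, that is, $\ord_{S=0}f_\chi=1$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{s3}

We use the same arithmetic input as \cite[\S3]{MMOO}, where it is quoted from Fujii \cite[Lemma 3]{Fu}: the module $\fX$ has no non-zero pseudo-null submodule, and $\fX/T\simeq X_{\tK}/T$.
Here pseudo-null means killed by two coprime elements of $\Zp[[S,T]]$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $R:=\Zp[[T]]$ and $r:=\lambda-1$.
We have $\tK=\tK'$ and $H'\simeq\Zp$, so the first term of (\ref{four}) vanishes.
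Thus $\fX/T\simeq X_{\tK}/T$ is $\Zp$-free of rank $r$, and $S$ acts on it with characteristic polynomial $f/S$.
By Nakayama's lemma there is an exact sequence $0\to Z\to R^r\to\fX\to0$.
By the Cayley--Hamilton theorem, a monic polynomial in $R[S]$ kills $\fX$.
This polynomial is prime to $T$, so $\fX[T]$ is pseudo-null, hence zero.
Therefore
$$
0\to Z/T\to\Zp^r\to\fX/T\to0
$$
is exact, which forces $Z/T=0$ and $Z=0$.

So $\fX$ is $R$-free, and it is the cokernel of $S\cdot I_r-A$ over $R[S]$.
By $S$-adic completion the same holds over $\Zp[[S,T]]$.
Hence $P$ generates its characteristic ideal.
Setting $T=0$, and then $S=0$, in this presentation gives the two formulas.
\end{proof}

\section{Proofs of Theorems \ref{thmC} and \ref{thmD}}\label{s4}
\subsection{Reduction to a submodule of $X_{\Ki}$}

Let $K$ be as in \S\ref{nonsplit}.
Put $X:=X_{\Ki}$, $\Lambda:=\Zp[[S]]$ and $\mathfrak m:=(p,S)$.
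The unique prime of $K$ above $p$ is totally ramified in $\Ki$, so restriction gives $X/S\simeq A_K$ \cite[Proposition 13.22]{Wa}.
Let $Y\subset X$ be the inverse image of $B_K$; it has index $p^{n_1}$.
The following is a form of \cite[Lemma 1]{Oz}; see also \cite[\S4.1]{MMOO}.

\begin{lem}\label{descent2}
The group $X/Y$ is cyclic, and $X_{\tK}/T\simeq Y$.
In particular $d=\dim_{\Fp}Y/\mathfrak mY$.
\end{lem}

\begin{proof}
Put $G:=\Gal(L_{\tK}/\Ki)$.
Since $G/X_{\tK}\simeq\Zp$, the commutator subgroup of $G$ is $TX_{\tK}$, and so $X_{\tK}/T\subset G^{\rm ab}$.
Let $I\subset G^{\rm ab}$ be the inertia group of the unique prime of $\Ki$ above $p$.
Then $G^{\rm ab}/I=X$, and $I$ meets $X_{\tK}/T$ trivially.
Thus $X_{\tK}/T$ embeds in $X$.
The cokernel is a quotient of $\Gal(\tK/\Ki)$, hence procyclic and killed by $S$.
So the image contains $SX$.
Modulo $SX$ it is the restriction of $\Gal(L_{\tK}/\tK)$ to $L_K$, which is $B_K$.
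\end{proof}

\subsection{The case where $A_K$ is cyclic or $B_K=A_K$}

\begin{proof}[Proof of Theorem \ref{thmC}]
In (i) we have $Y=X$, and $X/\mathfrak mX=A_K/p$.

In (ii) the module $X$ is $\Lambda$-cyclic and $\Zp$-free, so $X\simeq\Lambda/(f)$ and $A_K\simeq\Zp/f(0)$.
Then $Y\simeq J/(f)$, where $J:=(p^{n_1},S)$.
As $n_1>0$, the space $J/\mathfrak mJ$ has basis $p^{n_1},S$.
In this basis $f$ has coordinates $(f(0)/p^{n_1},f'(0))$ modulo $p$.
So $d=1$ if this vector is non-zero, and $d=2$ otherwise.
The first coordinate is non-zero exactly when $B_K=0$.
Since $f$ is distinguished, the second is non-zero exactly when $\lambda=1$.
\end{proof}

\subsection{The case where $A_K$ is not cyclic}

\begin{proof}[Proof of Theorem \ref{thmD}]
The group $A_K/B_K$ is cyclic and $A_K/p$ is not, so $B_K\not\subset pA_K$.
The element $x$ lies in $Y$ but not in $\mathfrak mX$, and hence not in $\mathfrak mY$.
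By Nakayama's lemma, $Y$ is cyclic if and only if $Y=\Lambda x$, that is, if and only if $[X:\Lambda x]=p^{n_1}$.
Since $f$ kills $X$, the module $\Lambda x$ is the $\Zp$-span of $x,Sx,\dots,S^{\lambda-1}x$.
Its index is therefore $\#\,\Zp/\det(x,Sx,\dots,S^{\lambda-1}x)$.
\end{proof}

\section{The explicit conditions in the case where $\lambda=2$}\label{s5}
\subsection{Setting}

We keep the notation of \S\ref{s4} and assume the following.
\begin{itemize}
\item $\lambda=2$, and the roots $\alpha,\beta$ of $f$ are distinct.
\item $\dim_{\Fp}A_K/p=2$, $A_K\simeq(A_K/B_K)\oplus B_K$, and $n_1>0$.
\end{itemize}
Then $B_K$ is cyclic and $n_2>0$.
(If $n_1=0$, then $d=2$ by Theorem \ref{thmC}.)

Let $\cO$ be the ring of integers of $\Qp(\alpha,\beta)$, with uniformizer $\pi$ and normalized valuation $\ord$.
As in \cite[\S5.3]{MMOO}, label the roots so that $\ord\alpha\le\ord\beta$.
By Sumida's classification (\cite[Proposition 10]{Su}; see also \cite{Ko}), there is an integer $\kappa$ with $0\le\kappa\le\ord(\beta-\alpha)$ such that $X_\cO:=X\otimes_{\Zp}\cO$ can be identified with
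$$
\cO e_1\oplus\cO e_2\subset\cO^2,\qquad e_1=(1,1),\quad e_2=(0,\pi^\kappa),\qquad S(s,t)=(\alpha s,\beta t).
$$
Let $x=(\mu_1,\mu_2)\in X$ lift a generator of $B_K$.
In \cite{MMOO} the quantities $\kappa,x,\mu_1,\mu_2$ are called $k,x_2,\mu_{21},\mu_{22}$.
Put
$$
\gamma:=(\beta-\alpha)/\pi^\kappa,\qquad a:=\ord\alpha,\qquad b:=\ord\beta,\qquad c:=\ord\gamma .
$$

\subsection{The four cases}

\begin{thm}[{\cite[Theorem 5.12]{MMOO}}]\label{thmE}
In this setting, $X_{\tK}$ is cyclic over $\Zp[[S,T]]$ exactly in the following cases:
$$
\begin{array}{lllll}
{\rm(i)}&\kappa>0,&c<a;\\
{\rm(ii)}&\kappa>0,&c=a,&&\ord\mu_1=0;\\
{\rm(iii)}&\kappa=0,&c=a,&n_1<n_2,&\ord\mu_1=0;\\
{\rm(iv)}&\kappa=0,&c=a,&n_1\ge n_2,&\ord\mu_1=0,\ \ \ord\mu_2=b-a.
\end{array}
$$
\end{thm}

\begin{proof}
Put $N_i:=\ord p^{n_i}$.
We have $Se_1=\alpha e_1+\gamma e_2$ and $Se_2=\beta e_2$.
Since $X/S\simeq A_K$, the elementary divisors of this matrix are $p^{n_1}$ and $p^{n_2}$.
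Hence
\begin{equation}\label{ed}
N_1+N_2=a+b,\qquad\min\{N_1,N_2\}=\min\{a,c\}.
\end{equation}
In the basis $e_1,e_2$ we have $\det(x,Sx)=\gamma\mu_1\mu_2$.
By Theorem \ref{thmD}, cyclicity is therefore equivalent to
\begin{equation}\label{crit}
c+\ord\mu_1+\ord\mu_2=N_1 .
\end{equation}

It remains to unwind this equation.
The image of $x$ in $X/S$ has order $p^{n_2}>1$, so $p^{n_2}x=Sy$ with $y\in X\setminus pX$.
Also $x\notin pX$.
Thus $x$ and $y$ are \emph{primitive}, that is, they do not lie in $\pi X_\cO$.
The coordinates of $y$ are $y_1=p^{n_2}\mu_1/\alpha$ and $y_2=p^{n_2}\mu_2/\beta$.
By (\ref{ed}), we can rewrite (\ref{crit}) as $c+\ord y_1+\ord y_2=N_2$.
Let $z=(z_1,z_2)$ be $x$ if $n_1<n_2$, and $y$ otherwise.
Then (\ref{crit}) reads $c+\ord z_1+\ord z_2=\min\{a,c\}$, which means
\begin{equation}\label{crit2}
c\le a\quad\text{and}\quad z_1,z_2\in\cO^\times .
\end{equation}
If $c>a$, then (\ref{crit2}) and (i)--(iv) all fail.
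For the remaining cases, note that $z_1\equiv z_2\pmod\pi$ when $\kappa>0$.

\emph{Suppose $c<a$.}
Then $\kappa>0$, because $c+\kappa=\ord(\beta-\alpha)\ge a$.
So (i) holds, and we must show that $z_1$ is a unit.
Otherwise $z\in\pi\cO e_1+\cO e_2$, and both $Sz$ and $(\alpha+\beta-S)z$ lie in $\pi^{c+1}X_\cO$.
But
$$
Sy=p^{n_2}x,\qquad(\alpha+\beta-S)x=\alpha\beta p^{-n_2}y,
$$
so by (\ref{ed}) one of them is $\pi^c$ times a primitive vector. This is a contradiction.

\emph{Suppose $c=a$ and $n_1\ge n_2$.}
Then $N_2=a$, so the coordinates of $z=y$ have valuations $\ord\mu_1$ and $\ord\mu_2+a-b$.
Hence (\ref{crit2}) is (iv) if $\kappa=0$, and is (ii) if $\kappa>0$.

\emph{Suppose $c=a$ and $n_1<n_2$.}
Then $a<b=N_2$, so $\ord(\beta-\alpha)=a$, $\kappa=0$ and $X_\cO=\cO^2$.
As $y$ is primitive and $\ord y_1\ge b-a>0$, we get $\ord\mu_2=\ord y_2=0$.
Since $z=x$, condition (\ref{crit2}) is (iii).
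\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{Br} A. Brumer, \textit{On the units of algebraic number fields}, Mathematika \textbf{14} (1967), 121--124.
\bibitem{FG} L. Federer and B. Gross, \textit{Regulators and Iwasawa modules} (with an appendix by W. Sinnott), Invent. Math. \textbf{62} (1981), 443--457.
\bibitem{FW} B. Ferrero and L. Washington, \textit{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. \textbf{109} (1979), 377--395.
\bibitem{Fu} S. Fujii, \textit{On restricted ramifications and pseudo-null submodules of Iwasawa modules for $\Zp^2$-extensions}, J. Ramanujan Math. Soc. \textbf{29} (2014), 295--305.
\bibitem{Gr1} R. Greenberg, \textit{The Iwasawa invariants of $\Gamma$-extensions of a fixed number field}, Amer. J. Math. \textbf{95} (1973), 204--214.
\bibitem{Gr2} R. Greenberg, \textit{On a certain $\ell$-adic representation}, Invent. Math. \textbf{21} (1973), 117--124.
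\bibitem{Gro} B. Gross, \textit{$p$-adic $L$-series at $s=0$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 979--994.
\bibitem{Ko} M. Koike, \textit{On the isomorphism classes of Iwasawa modules associated to imaginary quadratic fields with $\lambda=2$}, J. Math. Sci. Univ. Tokyo \textbf{6} (1999), 371--396.
\bibitem{MMOO} T. Miura, K. Murakami, K. Okano and R. Otsuki, \textit{Galois coinvariants of the unramified Iwasawa modules of multiple $\Zp$-extensions}, Ann. Math. Qu\'ebec \textbf{45} (2021); arXiv:1904.00163.
\bibitem{MMOO2} T. Miura, K. Murakami, K. Okano and R. Otsuki, \textit{On the cyclicity of the unramified Iwasawa modules of the maximal multiple $\Zp$-extensions over imaginary quadratic fields}, J. Th\'eor. Nombres Bordeaux \textbf{34} (2022), 881--902; arXiv:2107.06644.
\bibitem{MO} Y. Mizusawa and K. Okano, \textit{Trivial Iwasawa modules and arithmetic linking numbers}, arXiv:2610.31965.
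\bibitem{Ok} K. Okano, \textit{On the triviality of the unramified Iwasawa modules of the maximal multiple $\Zp$-extensions}, arXiv:2406.01892.
\bibitem{Oz} M. Ozaki, \textit{Iwasawa invariants of $\Zp$-extensions over an imaginary quadratic field}, Adv. Stud. Pure Math. \textbf{30} (2001), 387--399.
\bibitem{Su} H. Sumida, \textit{Greenberg's conjecture and the Iwasawa polynomial}, J. Math. Soc. Japan \textbf{49} (1997), 689--711.
\bibitem{Wa} L. Washington, \textit{Introduction to Cyclotomic Fields}, 2nd ed., Grad. Texts in Math. \textbf{83}, Springer, 1997.
\end{thebibliography}
}

\end{document}
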